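\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbf P}
\newcommand{\R}{\mathbb R}
\newcommand{\h}{\mathcal H}
\newcommand{\ii}{\mathrm i}
\newcommand{\hs}{\mathrm{HS}}
\newcommand{\dK}{d_{\mathrm{Kol}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}

\title{\bfseries Optimal Berry--Esseen bounds for the Hilbert-space norm of $U$-statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

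\begin{document}
\maketitle

\begin{abstract}
We study Gaussian approximation of the norm of a nondegenerate Hilbert-valued $U$-statistic of independent, not necessarily identically distributed, observations. When the kernel has a bounded fourth moment and two eigenvalues of the H\'ajek covariance are bounded away from zero, Chakraborty and Das obtained the rate $n^{-1/8}$ and asked whether $n^{-1/2}$ is attainable. We prove that it is, with no logarithmic loss, and that it is optimal. This follows from an explicit dimension-free bound that holds for every nonzero covariance and every moment order $2<p\le4$. When one hundred eigenvalues are bounded away from zero, or the stable rank is at least one hundred, we prove a bound of order $1/n$, still under four moments and with no smoothness condition. For isotropic covariance in $\R^d$ and bounded coordinatewise fourth moments, it gives the optimal order $d/n$. The first bound also yields the rate $n^{-1/2}$ for three bootstrap procedures.
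\end{abstract}

\section{Introduction}
\subsection{Overview}
Many tests and confidence sets for functional or high-dimensional data are built from the norm of a vector of $U$-statistics, and are calibrated by replacing that vector with a Gaussian one. The cost of the replacement depends on the sample size, the moments of the kernel and the spectrum of the limiting covariance. We determine this cost, up to constants, both when the spectrum is dominated by one or two eigenvalues and when it is spread over many.

Let $X_1,\dots,X_n$ be independent. Let $\tilde h$ be a symmetric kernel of order $r\le n$ with values in a separable real Hilbert space $\h$. The laws, the kernel and the space may all depend on $n$. Put
\[
U_n=\binom nr^{-1}\sum_{i_1<\dots<i_r}\tilde h(X_{i_1},\dots,X_{i_r}),\qquad T_n=\frac{\sqrt n}{r}(U_n-\E U_n).
\]
Let $\Gamma_n$ be the covariance operator of the H\'ajek projection of $T_n$, and let $Z_n\sim N(0,\Gamma_n)$. We bound
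\[
\dK(\|T_n\|,\|Z_n\|)=\sup_{x}\big|\Prob(\|T_n\|\le x)-\Prob(\|Z_n\|\le x)\big|.
\]

For i.i.d.\ observations, Borovskikh, Puri and Sazonov \cite{BPS} proved the rate $n^{-1/2}$ under a third moment and nine positive eigenvalues. Chakraborty and Das \cite{CD}, building on Fang and Koike \cite{FK}, treated the triangular array above. Their Theorem 2.1 gives $n^{-1/8}$ under a fourth moment and two eigenvalues. They left open whether these assumptions imply $n^{-1/2}$.

More is known for sums, that is, for $r=1$. Six eigenvalues give $n^{-1/2}$ under a third moment, also for shifted balls \cite{ZSU}. The rate $1/n$ for centered balls is due to Bentkus and G\"otze \cite{BG97} in dimension at least nine, and to G\"otze and Zaitsev \cite{GZ} in dimension at least five. Naumov, Samsonov, Spokoiny and Ulyanov \cite{NSSU} recently obtained a sharp dimension-free bound of this order. They assume stable rank at least six, balanced covariances, comparable effective and stable ranks, and $L^4$--$L^2$ equivalence of all marginals. The bounds of Zhilova \cite{Zh} over ellipsoids are expressed through standardized moments, which grow with the rank of the covariance.

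For scalar degenerate $U$-statistics, see \cite{BG99} and the recent work of Liu, Liu, Shao, Shi and Xu \cite{LLSSX}. The latter finds sharp rank-dependent rates for a fixed law and kernel with three moments.

\subsection{Our contributions}
\begin{itemize}
\item Theorem~\ref{thm:one} answers the question of \cite{CD}. It needs no lower bound on the second eigenvalue and allows any moment order $2<p\le4$.
\item Theorem~\ref{thm:two} gives the rate $1/n$ for spread spectra, although the nonlinear part of $T_n$ has size $n^{-1/2}$ and the observations may be discrete. For $r\ge2$ and general kernels we know of no earlier rate beyond $n^{-1/2}$.
\item Proposition~\ref{prop:lower} gives matching lower bounds. Proposition~\ref{prop:boot} improves the bootstrap rates $n^{-1/8}$ and $n^{-1/6}$ of \cite{CD} to $n^{-1/2}$.
\end{itemize}

The proofs use G\"otze's symmetrization \cite{G79}, the multiplicative inequality of Bentkus and G\"otze \cite{BG97}, and the anticoncentration inequality of \cite{GNSU}. The remainder is handled by randomized concentration, as in \cite{CS}. For this we split it into pieces that each ignore one block of observations, a device also used in \cite{LLSSX}.

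Two further steps are needed. With two eigenvalues the characteristic function decays only like $1/|t|$, so it must be compared with the Gaussian one without loss up to frequency $\sqrt n$ (Lemma~\ref{lem:comp}). For the rate $1/n$, its peaks up to frequency $n$ must be controlled in the presence of a cubic perturbation (Lemma~\ref{lem:sign}).

Section~\ref{sec:main} states the results and Section~\ref{sec:app} illustrates them. The proofs are in the appendices.

\subsection{Notation}
For a random element $W$, put $\|W\|_s=(\E\|W\|^s)^{1/s}$. For an index set $B$, the symbol $\E_B$ denotes integration over the variables indexed by $B$. A function of independent variables has \emph{degree at most $k$} if it is a finite sum of integrable functions of at most $k$ of them each. We write $\partial_v$ for a directional derivative, and $a\lesssim b$ for $a\le Cb$. The permitted dependence of $C$ is specified locally and never includes $n$ or the dimension.

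The eigenvalues of a covariance operator $\Sigma$, padded with zeros, are $\lambda_1\ge\lambda_2\ge\cdots$. Put $\Lambda_j^2=\sum_{l\ge j}\lambda_l^2$ and
\[
\omega_\Sigma(h)=\frac{h}{\sqrt{(\Lambda_1+h)(\Lambda_2+h)}}\quad(h>0),\qquad\omega_\Sigma(0)=0 .
\]
The function $\omega_\Sigma$ is nondecreasing and at most one, and $\omega_\Sigma(h)/h$ is nonincreasing. Hence $\omega_\Sigma$ is subadditive, and for $H\ge0$ and $s\ge1$,
\begin{equation}\label{eq:omega}
\|\omega_\Sigma(H)\|_s\le2\,\omega_\Sigma(\|H\|_s).
\end{equation}
By the Hoffman--Wielandt inequality, each $\Lambda_j$ is $1$-Lipschitz in the Hilbert--Schmidt norm. In particular, $\omega_{\Sigma'}(h)\le2\omega_\Sigma(h)$ when $\|\Sigma-\Sigma'\|_\hs\le h$.

\section{Nonasymptotic approximation results}\label{sec:main}
\subsection{Preliminaries}
Let $m_{n,p}=\max_{i_1<\dots<i_r}\E\|\tilde h(X_{i_1},\dots,X_{i_r})\|^p$ and $m_n=m_{n,4}$. The Hoeffding decomposition reads $T_n=\sum_{1\le|A|\le r}f_A$. Here $f_A$ depends on $(X_i)_{i\in A}$, and $\E_{\{i\}}f_A=0$ for $i\in A$. The $f_A$ are orthogonal. Counting the tuples that contain $A$ gives
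\begin{equation}\label{eq:hoeff}
\|f_A\|_p\le C_r\,n^{1/2-|A|}\,m_{n,p}^{1/p}.
\end{equation}
Write $\xi_i=f_{\{i\}}$, $L_n=\sum_i\xi_i$ and $R_n=T_n-L_n$. Then $\Gamma_n=\Cov(L_n)$, and for $p\ge2$ we have $\tr\Gamma_n\le m_{n,p}^{2/p}$ and $\E\|R_n\|^2\le C_rm_{n,p}^{2/p}/n$. We assume $\Gamma_n\neq0$. In this section $\lambda_j$, $\Lambda_j$ and $\omega$ refer to $\Gamma_n$.

\subsection{Gaussian approximation}
\begin{theorem}\label{thm:one}
Let $2<p\le4$, and suppose that
\[
\delta_{n,p}=\Big(\sum_i\E\|\xi_i\|^p\Big)^{2/p}+\big(\tr\Gamma_n\;\E\|R_n\|^2\big)^{1/2}
\]
is finite. Then
\[
\dK(\|T_n\|,\|Z_n\|)\le C_{r,p}\,\omega(\delta_{n,p})=\frac{C_{r,p}\,\delta_{n,p}}{\sqrt{(\Lambda_1+\delta_{n,p})(\Lambda_2+\delta_{n,p})}} .
\]
The same holds for every statistic $T_n=\sum_i\xi_i(X_i)+R_n$ with centered $\xi_i$ and with $R_n$ of degree at most $r$.
\end{theorem}

The kernel itself needs only a second moment. Since $\delta_{n,p}\le C_rn^{2/p-1}m_{n,p}^{2/p}$, the next statement is immediate.

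\begin{proposition}\label{prop:four}
If $m_n<\infty$, then
\[
\dK(\|T_n\|,\|Z_n\|)\le C_r\min\Big\{\Big(\frac{m_n}{n\Lambda_1\Lambda_2}\Big)^{1/2},\ \Big(\frac{m_n}{n\Lambda_1^2}\Big)^{1/4}\Big\}.
\]
In particular, the distance is $O(n^{-1/2})$ if $m_n\le C$ and $\lambda_2\ge1/C$.
\end{proposition}

The last two conditions follow from (A.1) and (A.2) of \cite{CD}. To compare the general bounds, let $\ell_n=\Lambda_2^2/\Lambda_1^2$. The bound $\Delta_n$ in \cite[Theorem 2.1]{CD} is at least $\ell_n^{-3/16}\{m_n/(n\Lambda_1^2)\}^{1/4}$. So the bound in Proposition~\ref{prop:four} is always at most $C_r\Delta_n^2$.

For spread spectra the bound can be squared once more.

\begin{theorem}\label{thm:two}
Suppose that $m_n<\infty$ and $\Lambda_{100}\ge\kappa\Lambda_1$ for some $\kappa>0$. Then
\[
\dK(\|T_n\|,\|Z_n\|)\le C_{r,\kappa}\,\frac{m_n}{n\|\Gamma_n\|_\hs^2}.
\]
\end{theorem}

If the stable rank $\Lambda_1^2/\lambda_1^2$ is at least $100$, one may take $\kappa=1/10$. If $m_n\le C$ and $\lambda_{100}\ge1/C$, the distance is $O(1/n)$.

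\begin{proposition}[Lower bounds]\label{prop:lower}
There is $c_r>0$ such that the following hold for all $n\ge\max(r,2)$ and $m>0$, with i.i.d.\ observations.
\begin{enumerate}
\item[(i)] Let $2<p\le4$ and $\delta=n^{2/p-1}m^{2/p}$. Let $a_1\ge\dots\ge a_k\ge0$ have sum at most $c_rm^{2/p}$. There is a $U$-statistic of order $r$ with $m_{n,p}\le m$, $\Gamma_n=\mathrm{diag}(a_1,\dots,a_k,c_r\delta)$ and
\[
\dK(\|T_n\|,\|Z_n\|)\ge c_{r,k}\prod_{j\le k}\min\big\{1,\sqrt{\delta/a_j}\big\}.
\]
For $k=2$ the product is at least $\omega(\delta)$.
\item[(ii)] For every covariance operator $\Gamma\ne0$ with $(\tr\Gamma)^2\le c_rm$, there is a $U$-statistic of order $r$ with $m_n\le m$, $\Gamma_n=\Gamma$ and
\[
\dK(\|T_n\|,\|Z_n\|)\ge c_r\min\{1,\ m/(n\|\Gamma\|_\hs^2)\}.
\]
\end{enumerate}
\end{proposition}

Thus, in the range of stable rank at most two, Theorem~\ref{thm:one} is sharp jointly in the sample size, the moment and the two leading eigenvalues. Theorem~\ref{thm:two} is sharp for every covariance to which it applies.

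\begin{remark}
We do not determine the exact order between these ranges. Under a bounded fourth moment and with $k$ eigenvalues bounded below, $3\le k<100$, we have the upper bound $n^{-1/2}$ and the lower bound $n^{-\min(k,4)/4}$. The number $100$ comes from the proof. For sums, much smaller thresholds are known \cite{GZ,NSSU}.
\end{remark}

\begin{remark}
In $\R^d$, bounded coordinatewise fourth moments give $m_n\lesssim d^2$. The three examples in \cite[Remark 2.4]{CD} improve as follows.
\begin{center}
\begin{tabular}{lll}
\hline
Covariance & Bound in \cite{CD} & New bound\\ \hline
$\lambda_1\asymp1$, $\Lambda_1\asymp\sqrt d$, $d$ large & $(d/n)^{1/6}+n^{-1/8}$ & $d/n$\\
equicorrelation & $(d^{3/2}/n)^{1/8}$ & $\min(d^{1/4}n^{-1/2},\,n^{-1/4})$\\
two or more large equicorrelated blocks & $n^{-1/8}$ & $n^{-1/2}$\\ \hline
\end{tabular}
\end{center}
\end{remark}

\subsection{Bootstrap approximation}
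Let $T_n^\star$ be the empirical, Gaussian weighted or jackknife multiplier bootstrap statistic of \cite[Section 2.3]{CD}. Let $\dK^\star$ denote the Kolmogorov distance conditional on the data. Define $\bar m_n$ like $m_n$, but allowing repeated indices. We use the balance condition (A.3) of \cite{CD}: the average of $\E\tilde h$ over the tuples containing $i$ does not depend on $i$. It is automatic for i.i.d.\ data.

\begin{proposition}\label{prop:boot}
If $\bar m_n<\infty$ and the balance condition holds, then for each of the three procedures
\[
\E\,\dK^\star(\|T_n^\star\|,\|Z_n\|)\le C_r\,\omega\big(\sqrt{\bar m_n/n}\big).
\]
This is $O(n^{-1/2})$ if $\bar m_n\le C$ and $\lambda_2\ge1/C$.
\end{proposition}

\section{Applications to statistical inference}\label{sec:app}
The distance $\dK(\|T_n\|,\|Z_n\|)$ bounds the level error of any test that compares $\|T_n\|$ with a quantile of $\|Z_n\|$. For spatial-sign kernels $m_n\le1$, so this error is at most $C_r(n\lambda_1\lambda_2)^{-1/2}$, with no moment condition on the data.

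Next, consider the vector $\hat\tau_n$ of the $d=\binom k2$ Kendall coefficients of i.i.d.\ observations with $k$ independent continuous coordinates. Here $m_n=d^2$ and $\Gamma_n=I_d/9$. By Theorem~\ref{thm:two}, for $k\ge15$ the law of $\frac94n\|\hat\tau_n\|^2$ is within $Cd/n$ of $\chi^2_d$ in Kolmogorov distance.

\appendix
\section{Appendix: Preliminary lemmas}
We use two standard moment inequalities, for $j\ge2$. Rosenthal's inequality \cite{Pi} states that Hilbert-valued martingale differences $d_i$ satisfy
\[
\Big\|\sum_id_i\Big\|_j\le C_j\Big\|\Big(\sum_i\E[\|d_i\|^2\mid\mathcal F_{i-1}]\Big)^{1/2}\Big\|_j+C_j\Big(\sum_i\E\|d_i\|^j\Big)^{1/j}.
\]
Bonami's inequality \cite[Chapter 9]{OD} gives $\|P\|_j\le C_j\|P\|_2$ for polynomials of degree at most three in independent signs.

We fix a function $\varkappa(y)=\int\hat\varkappa(t)e^{\ii ty}dt\ge0$ with $\hat\varkappa\in C_c^\infty(-1,1)$ and $\varkappa\ge1$ on $[-1,1]$. When estimating characteristic functions we take $\h$ finite-dimensional. The general case follows by projecting onto finitely many basis vectors and passing to the limit.

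\begin{lemma}[Blocks]\label{lem:block}
(i) If $\Sigma=\sum_i\Sigma_i$ and $K\ge1$, the indices have a partition $B_1,\dots,B_K$, called balanced, such that $\|\sum_{i\in B_b}\Sigma_i-\Sigma/K\|_\hs^2\le\sum_i\|\Sigma_i\|_\hs^2$ for every $b$.

(ii) If $\Delta$ has degree at most $k$ and $B_1,\dots,B_{k+1}$ are disjoint, then $\Delta=\sum_b\Delta_b$, where $\Delta_b$ does not depend on the variables in $B_b$, and $\|\Delta_b\|_s\le2^k\|\Delta\|_s$ for all $s\ge1$.
\end{lemma}
\begin{proof}
(i) Assign the indices independently and uniformly. The sum over $b$ of the left sides has mean $(1-1/K)\sum_i\|\Sigma_i\|_\hs^2$.

(ii) Any $k$ indices miss a block, so $\prod_b(I-\E_{B_b})\Delta=0$. Take $\Delta_b=\E_{B_b}\prod_{c<b}(I-\E_{B_c})\Delta$.
\end{proof}

\begin{lemma}[Gaussian anticoncentration]\label{lem:AC}
If $G\sim N(0,\Sigma)$, then $\Prob(|\|G+a\|^2-x|\le h)\le C\omega_\Sigma(h)$ for all $a\in\h$, $x\in\R$ and $h>0$.
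\end{lemma}
\begin{proof}
Theorem 2.7 of \cite{GNSU} bounds the probability by $Ch/\sqrt{\Lambda_1\Lambda_2}$ for every $a$. This suffices when $h\le\Lambda_2$. Otherwise $\Lambda_1\le\lambda_1+h$, and conditioning on all principal coordinates but the first gives the bound $\min(1,C\sqrt{h/\lambda_1})$.
\end{proof}

Fix an integer $q\ge2$; we shall use $q=2$ and $q=100$. Constants in the next two lemmas may depend on $q$. Put $F(x)=e^{\ii\|x\|^2}$, $\chi(x)=\min(\|x\|^2,\|x\|^4)$ and
\[
\Phi(\Sigma)=\prod_{j\le q}(1+\Lambda_j)^{-1/2},\qquad D(\Sigma)=1+\sum_j\min(\lambda_j^2,1),\qquad\Psi=\Phi/D.
\]
These three quantities change by bounded factors if the eigenvalue sequence moves a bounded distance in $\ell^2$, and hence if $\Sigma$ moves a bounded Hilbert--Schmidt distance. Also, $\Psi(\sigma\Sigma)\le\sigma^{-q/2-2}\Psi(\Sigma)$ for $0<\sigma\le1$. Since $1+\Lambda_j^2\le(1+\lambda_j^2)D$ and $\prod_{j>q}(1+\lambda_j^2)\ge2^{D-1-q}$, a Gaussian $G\sim N(0,\Sigma)$ satisfies
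\begin{equation}\label{eq:gauss}
\sup_a|\E F(G+a)|\le\prod_j(1+\lambda_j^2)^{-1/4}\lesssim\Psi(\Sigma).
\end{equation}

For $0<s\le1$, let $P_s$ be the spectral projection of $\Sigma$ onto $[0,s^{-1/2}]$. Put $|v|_s^2=\sum_j\min\{\lambda_j,1/(s\lambda_j)\}v_j^2$, where $v_j$ are the coordinates of $v$ in an eigenbasis. Since $\int_0^\infty\min\{\lambda,1/(s\lambda)\}^2ds=2$ for $\lambda>0$, Minkowski's inequality gives
\begin{equation}\label{eq:snorm}
\int_0^1|v|_s^4\,ds\le2\|v\|^4 .
\end{equation}
Note also that $|v|_s\le s^{-1/4}\|v\|$.

\begin{lemma}[Decay of characteristic functions]\label{lem:decay}
Let $(\zeta_i,l_i)\in\h\times\R$ be independent pairs with $\sum_i\E\chi(\zeta_i)\le A$, and let $\Sigma=\Cov(\sum_i\zeta_i)$. Then
\[
\Big|\E\exp\Big(\ii\Big\|\sum_i\zeta_i\Big\|^2+\ii\sum_il_i\Big)\Big|\le C_A\Psi(\Sigma).
\]
In particular, $\sup_a|\E F(\sum_i\zeta_i+a)|\le C_A\Psi(\Sigma)$.
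\end{lemma}
\begin{proof}
\textbf{Step 1: symmetrization.} We have $\sum_i(\E\|\zeta_i\|^2)^2\le2A+2A^2$. Take a balanced partition into two blocks, with sums $S_1,S_2$. A tilde denotes the difference of two independent copies. Let $\nu_b$ be the sum over block $b$ of the laws of $\sqrt2\tilde\zeta_i$, restricted to the unit ball. Put
\[
\Sigma_b=\int x\otimes x\,\nu_b(dx),\qquad\psi_b(u)=\int(1-\cos\la u,x\ra)\,\nu_b(dx).
\]
As $\chi(x+y)\le16\{\chi(x)+\chi(y)\}$, the restriction removes a covariance of bounded trace. Thus $\|\Sigma_b-2\Sigma\|_\hs\lesssim1$ and $\int\|x\|^4\nu_b(dx)\lesssim1$.

Let $Y^1,Y^2$ be independent compound Poisson processes with $\E e^{\ii\la u,Y^b_\sigma\ra}=e^{-\sigma\psi_b(u)}$. The quantity
\[
\E e^{\ii\la Y^1_\sigma,Y^2_\tau\ra}=\E e^{-\sigma\psi_1(Y^2_\tau)}=\E e^{-\tau\psi_2(Y^1_\sigma)}
\]
is nonincreasing in $\sigma$ and in $\tau$. Call it $H(\sigma)$ when $\tau=\sigma$. By Cauchy--Schwarz and two uses of $|z|^2\le e^{-(1-|z|^2)}$, the square of the modulus in the lemma is at most
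\[
\E\big|\E[e^{2\ii\la\tilde S_1,S_2\ra}\mid\tilde S_1]\big|\le\E e^{-\psi_2(\sqrt2\tilde S_1)/2}=\E e^{\ii\la\sqrt2\tilde S_1,Y^2_{1/2}\ra}\le H(1/2).
\]

\textbf{Step 2: one Gaussian replacement.} Fix $b$ and $\sigma\le1$. Put $\psi=\sigma\psi_b$ and $Q(u)=\frac\sigma2\la\Sigma_bu,u\ra$. Let $V=V'+V''$, where $V',V''$ are i.i.d., have a nonnegative characteristic function, and satisfy $\E\la V',y\ra^4\lesssim(Q(y)+\|y\|^2)^2$ for all $y$. We claim that
\begin{equation}\label{eq:replace}
\E e^{-\psi(V)}\le e\,\E e^{-Q(V)/2}+C\sigma\,\E e^{-\psi(V')}.
\end{equation}
We have $0\le Q-\psi\le\rho$, where $\rho(u)=\sigma\int\la u,x\ra^4\nu_b(dx)$. So either $\psi\ge Q/2-1$ or $\rho\ge1+Q/2$. As $\int_0^1e^{-sQ}ds\ge1/(1+Q)$, it follows that
\[
e^{-\psi}\le e^{1-Q/2}+2\rho\,e^{-\psi}\int_0^1e^{-sQ}ds .
\]
Define $P_s$ and $|\cdot|_s$ from $\sigma\Sigma_b$. Then $\la V,x-P_sx\ra^2\le2sQ(V)|x|_s^2$, and therefore
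\[
\la V,x\ra^4e^{-sQ(V)}\lesssim|x|_s^4+\la V',P_sx\ra^4+\la V'',P_sx\ra^4 .
\]
Since $e^{-\psi}$ is a characteristic function and that of $V'$ is nonnegative, $\E e^{-\psi(V'+a)}\le\E e^{-\psi(V')}$ for all $a$. Conditioning on $V'$ or $V''$ thus gives
\[
\E\la V,x\ra^4e^{-sQ(V)-\psi(V)}\lesssim(|x|_s^4+\|x\|^4)\,\E e^{-\psi(V')}.
\]
Integrating in $s$ and $x$, with \eqref{eq:snorm}, proves \eqref{eq:replace}.

\textbf{Step 3: recursion.} Let $G_b\sim N(0,\sigma\Sigma_b/2)$ be independent. Apply \eqref{eq:replace} with $b=1$, $V=Y^2_\sigma$, and then with $b=2$, $V=G_1$. The moment condition holds because $\|\Sigma_1-\Sigma_2\|_\hs\lesssim1$. We get
\begin{align*}
H(\sigma)&\le e\,\E e^{-\sigma\psi_2(G_1)}+C\sigma H(\sigma/2),\\
\E e^{-\sigma\psi_2(G_1)}&\le e\,\E e^{\ii\la G_1,G_2\ra}+C\sigma\,\E e^{-\sigma\la\Sigma_1Y^2_\sigma,Y^2_\sigma\ra/8}.
\end{align*}
The last expectation is at most $H(\sigma/4)$. Moreover $\E e^{\ii\la G_1,G_2\ra}=\prod_j(1+\sigma^2\mu_j^2/4)^{-1/2}$, where $\mu_1\ge\mu_2\ge\dots\ge0$ and the $\mu_j^2$ are the eigenvalues of $\Sigma_1\Sigma_2$.

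By Kahan's theorem \cite{Ka}, the eigenvalues of a Hermitian matrix $M$ and of an arbitrary matrix $M'$, ordered by real part, are within $\sqrt2\|M-M'\|_\hs$ of each other in $\ell^2$. Apply it to $\left(\begin{smallmatrix}0&\Sigma_1\\\Sigma_1&0\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&\Sigma_1\\\Sigma_2&0\end{smallmatrix}\right)$. It shows that $(\mu_j/2)$ is within bounded $\ell^2$ distance of $(\lambda_j(\Sigma))$. By \eqref{eq:gauss},
\[
H(\sigma)\le C_1\sigma^{-q-4}\Psi(\Sigma)^2+C_1\sigma H(\sigma/4),\qquad0<\sigma\le1,
\]
with $C_1\ge1$. Iterating from $\sigma_0=4^{-q-5}/C_1$ and using $H\le1$ gives $H(1/2)\le H(\sigma_0)\lesssim\Psi(\Sigma)^2$.
\end{proof}

In the next two lemmas, $\xi_i=\xi_i(X_i)$ are centered, $S=\sum_i\xi_i$, $\Gamma=\Cov(S)$ and $Z\sim N(0,\Gamma)$. For an index set $B$, put $S_B=\sum_{i\in B}\xi_i$ and $\Gamma_B=\Cov(S_B)$, and let $Z_B\sim N(0,\Gamma_B)$ be independent of the data.

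\begin{lemma}[Comparison of characteristic functions]\label{lem:comp}
Suppose that $\beta=\sum_i\E\chi(\xi_i)\le1$.

(i) We have $|\E F(S)-\E F(Z)|\le C\beta\,\Phi(\Gamma)$.

(ii) If $\|\Gamma_B-\Gamma/K\|_\hs\le1$ and $w$ is a complex function of $(X_i)_{i\notin B}$ with $|w|\le1$, then
\[
|\E w\{F(S)-F(S_{B^c}+Z_B)\}|\le C_K\beta^{1/2}\Phi(\Gamma).
\]
\end{lemma}
\begin{proof}
We treat (i) as the case $B=\{1,\dots,n\}$, $K=w=1$. Below, $\Psi$ and $D$ are evaluated at $\Gamma$.

\textbf{Step 1: truncation.} Let $\bar\xi_i=\xi_i1\{\|\xi_i\|\le1\}$, $\zeta_i=\bar\xi_i-\E\bar\xi_i$ and $\mu=\sum_i\E\bar\xi_i$. Then $\|\zeta_i\|\le2$, $\Cov\zeta_i\preceq\Cov\xi_i$, and
\begin{equation}\label{eq:trunc}
\sum_i\big\{\Prob(\xi_i\ne\bar\xi_i)+\|\E\bar\xi_i\|+\tr(\Cov\xi_i-\Cov\zeta_i)+\E\|\zeta_i\|^4\big\}\lesssim\beta .
\end{equation}
Let $\Sigma=\sum_{i\in B}\Cov\zeta_i$, and take independent $G\sim N(0,\Sigma)$ and $G'\sim N(0,\Gamma_B-\Sigma)$. With $U=\sum_{i\notin B}\zeta_i$ and $\bar s=\sqrt{1-s}$, put
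\[
W_s=U+\bar s\sum_{i\in B}\zeta_i+\sqrt s\,G .
\]
Replace the $\xi_i$ by $\bar\xi_i$ one at a time. At the $i$th replacement, condition on $X_i$ and on the variables outside $B$, and apply Lemma~\ref{lem:decay} to the rest. On the Gaussian side use \eqref{eq:gauss}. With $\mu'=\sum_{i\notin B}\E\bar\xi_i$, this gives
\begin{equation}\label{eq:ends}
|\E w\{F(S)-F(W_0+\mu)\}|+|\E w\{F(S_{B^c}+Z_B)-F(W_1+\mu'+G')\}|\lesssim\beta\Psi .
\end{equation}

\textbf{Step 2: derivatives.} Define $P=P_s$ and $|\cdot|_s$ from $\Sigma$, and put
\[
M(v)=|v|_s+\|v\|,\qquad N(v)=|v|_s+\|\Gamma^{1/2}Pv\|.
\]
We have $\sum_j\min(\lambda_j(\Sigma)^2,1/s)\le D/s$. Also $\|\Gamma-K\Sigma\|_\hs\lesssim1$, so $\tr(\Gamma P\Sigma)\le K\|P\Sigma\|_\hs^2+C\|P\Sigma\|_\hs$. Hence
\begin{equation}\label{eq:small}
N\lesssim M,\qquad\|P\Sigma\|_\hs^2+\sum_{i\in B}\E N(\zeta_i)^2\lesssim D/s .
\end{equation}
Let $W$ be $W_s$ with at most two of the $\zeta_i$ deleted. We claim that, for $k\le6$ and fixed $a,v_1,\dots,v_k$,
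\begin{equation}\label{eq:deriv}
|\E w\,\partial_{v_1}\cdots\partial_{v_k}F(W+a)|\lesssim\Psi\sum_\pi\prod_{\{j,l\}\in\pi}|\la Pv_j,v_l\ra|\prod_{\{j\}\in\pi}\big(M(v_j)+|\la Pa,v_j\ra|\big).
\end{equation}
Here $\pi$ runs over the partitions of $\{1,\dots,k\}$ into pairs and singletons. Moreover, \emph{in each term $M$ may be replaced by $N$ at any two singletons, or at one}.

To prove this, write $G=G_0+\dots+G_7$ with i.i.d.\ terms, and take a balanced partition $B_1,\dots,B_7$ of $B$. Then $W=U+\sqrt sG_0+\sum_{b=1}^7V_b$, where $V_b$ consists of $\sqrt sG_b$ and the summands from $B_b$. We have $\sup_a|\E F(V_b+a)|\lesssim\Psi$, by Lemma~\ref{lem:decay} if $s\le1/2$ and by \eqref{eq:gauss} otherwise.

Split $v_j=Pv_j+(I-P)v_j$. Remove the derivatives in the directions $(I-P)v_j$ by Gaussian integration by parts in $G_0$. This produces a Hermite polynomial in $(I-P)G_0$, whose $L^1$ norm is at most a constant times the product of the corresponding $|v_j|_s$.

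Compute the other derivatives directly. They give $F(W+a)$ times a sum over partitions, with a factor $2\ii\la Pv_j,v_l\ra$ for each pair and $2\ii\la W+a,Pv_j\ra$ for each singleton. Expand each $W+a$ into $a$, $U$, $\sqrt sG_0$ and the $V_b$. Every resulting monomial omits some $V_b$. Integrating over that $V_b$ first yields the factor $\Psi$.

The remaining random linear forms $l_j$ are independent of $(I-P)G_0$. For any set $J$ of them and any $j_0\in J$,
\[
\E\prod_{j\in J}l_j^2\lesssim N(v_{j_0})^2\prod_{j\in J\setminus\{j_0\}}M(v_j)^2 .
\]
Indeed, expand into independent centered summands. Only terms in which no summand occurs exactly once contribute. In a group of factors sharing the same $\zeta_i$, bound all but two of them by $2\|v_j\|$, keeping the copies of $v_{j_0}$. Summing over $i$ with Cauchy--Schwarz then gives $\|\Gamma^{1/2}Pv_j\|$ for each of the two factors kept. Each Gaussian factor contributes $C\|\Gamma^{1/2}Pv_j\|$. This proves the last display. Finally, divide the linear forms into two sets, with at most one chosen singleton in each, and apply Cauchy--Schwarz. The claim follows.

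\textbf{Step 3: interpolation.} Let $\zeta_i'$ be independent copies of the $\zeta_i$, and put $W_s^i=W_s-\bar s\zeta_i$. Let $g$ be smooth with polynomially bounded derivatives. Gaussian integration by parts, followed by Taylor expansion about $W_s^i$, gives
\begin{align}
\frac d{ds}\E wg(W_s)&=\frac12\sum_{i\in B}\E w\big(\partial_{\zeta_i'}^2-\bar s^{-1}\partial_{\zeta_i}\big)g(W_s)\notag\\
&=\frac{\bar s}2\sum_{i\in B}\int_0^1\E w\big(\partial_{\zeta_i'}^2\partial_{\zeta_i}-(1-\theta)\partial_{\zeta_i}^3\big)g(W_s^i+\theta\bar s\zeta_i)\,d\theta.\label{eq:interp}
\end{align}
Put
\[
b(s)=\sum_{i\in B}\E M(\zeta_i)^4,\qquad\mathcal T(s)=\sum_{j\in B}\E w\,\partial^3_{\zeta_j'}F(W_s+\mu).
\]
By \eqref{eq:snorm}, $\int_0^1b(s)\,ds\lesssim\beta$.

Take $g=F(\cdot+\mu)$ in \eqref{eq:interp}. Move the point of evaluation to $W_s^i+\bar s\zeta_i''$, where $\zeta_i''$ is a further independent copy. By \eqref{eq:deriv} with $k=4$, this costs $C\Psi b(s)$. The mixed term then has mean zero. Therefore
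\begin{equation}\label{eq:first}
\Big|\frac d{ds}\E wF(W_s+\mu)\Big|\le|\mathcal T(s)|+C\Psi b(s).
\end{equation}

Next apply \eqref{eq:interp} to $g=\sum_{j\in B}\E\,\partial^3_{\zeta_j}F(\cdot+\mu)$. This expresses $\mathcal T'(s)$ as a sum over $i,j\in B$ of sixth derivatives. Three directions equal an independent copy $x$ of $\zeta_j$, three belong to $\{y,y'\}=\{\zeta_i,\zeta_i'\}$, and the shift is $a=\mu+\theta\bar sy$. For $\|v\|\le2$, put $N'(v)=N(v)+|\la P\mu,v\ra|+\|v\|^2$. Then $N'\lesssim M\lesssim s^{-1/4}$, and \eqref{eq:small} also holds for $N'$. Write
\[
\bar M=M(y)+M(y'),\qquad\bar N=N'(y)+N'(y'),\qquad c=|\la Px,y\ra|+|\la Px,y'\ra|.
\]
Each partition either has a pair joining the two triples, or has a singleton in each triple. Hence, given $x,y,y'$, \eqref{eq:deriv} bounds the expected sixth derivative by
\[
C\Psi M(x)^2\bar M^2\{c+(N'(x)+c)\bar N\}\lesssim\Psi M(x)^2\bar M^2\{N'(x)\bar N+s^{-1/4}c\}.
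\]
Since $\sum_{i,j}\E c^2\le4\|P\Sigma\|_\hs^2$, Cauchy--Schwarz and \eqref{eq:small} give $|\mathcal T'(s)|\lesssim\Psi Db(s)/s$. Now $\int_0^1|\mathcal T|\,ds\le|\mathcal T(1)|+\int_0^1s|\mathcal T'(s)|\,ds$, so \eqref{eq:first} implies
\begin{equation}\label{eq:middle}
|\E w\{F(W_0+\mu)-F(W_1+\mu)\}|\le|\mathcal T(1)|+C\Psi D\beta .
\end{equation}

\textbf{Step 4: the Gaussian endpoint.} At $s=1$ we have $M(v)\le2\|v\|$. Let $u(a)=\E wF(W_1+a)$. By \eqref{eq:deriv}, its $k$th derivative has norm at most $C\Psi(1+\|a\|)^k$. Expand to first order in $\mu-\mu'$ and to second order in $G'$. By \eqref{eq:trunc}, this gives $|u(\mu)-\E u(\mu'+G')|\lesssim\beta\Psi$.

A partition of three directions has a singleton, so
\[
|\mathcal T(1)|\lesssim\Psi\sum_{j\in B}\E N'(\zeta_j)\|\zeta_j\|^2\lesssim\Psi\sqrt{D\beta}.
\]
With \eqref{eq:ends}, \eqref{eq:middle} and $\Psi D=\Phi$, this proves (ii).

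In case (i), $u$ is even, so its third derivative vanishes at $0$. Thus $\mathcal T(1)=\sum_j\int_0^1\E\,\partial_\mu\partial^3_{\zeta_j}u(\theta\mu)\,d\theta$. Each partition either pairs $\mu$ with a $\zeta_j$ or has a singleton $\zeta_j$. Hence
\[
|\mathcal T(1)|\lesssim\Psi\sum_j\E\big\{|\la P\mu,\zeta_j\ra|+\|\mu\|N'(\zeta_j)\big\}\|\zeta_j\|^2\lesssim\Psi\|\mu\|\sqrt{D\beta}\lesssim\Psi D\beta .
\]
This proves (i).
\end{proof}

\begin{lemma}[Randomized concentration]\label{lem:RC}
Let $2<p\le4$, $\Gamma\ne0$, $\omega=\omega_\Gamma$ and $\delta=(\sum_i\E\|\xi_i\|^p)^{2/p}$. If $\Delta$ is real and has degree at most $k$, then for $1<s\le2$ and $s'=s/(s-1)$,
\[
\sup_x\Prob\big(|\|S\|^2-x|\le|\Delta|\big)\le C_k\Big[\omega(\delta)+s'\min\big\{\omega(\|\Delta\|_s),\ \omega(\|\Delta\|_1)^{1/s}\big\}\Big].
\]
\end{lemma}
\begin{proof}
Take $q=2$, so that $\Phi(t\Gamma)=\omega(1/t)$. Note that $\sum_i\E\chi(\sqrt t\xi_i)\le(t\delta)^{p/2}$ and $\sum_i(\E\|\xi_i\|^2)^2\le\delta^2$. Take a balanced partition into $K=k+1$ blocks and decompose $\Delta$ by Lemma~\ref{lem:block}. By a union bound, it suffices to estimate $\Prob(|\|S\|^2-x|\le H)$ for one block $B=B_b$, where $H=\delta+K|\Delta_b|$.

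For $0<t\le1/\delta$, define a function of the variables outside $B$ by
\[
e(t)=\big|\E_Be^{\ii t\|S\|^2}-\E_{Z_B}e^{\ii t\|S_{B^c}+Z_B\|^2}\big|\big/\omega(1/t).
\]
Lemma~\ref{lem:decay} and \eqref{eq:gauss} give $e(t)\le C$. Lemma~\ref{lem:comp}(ii), with $w$ the conjugate phase of the difference, gives $\E e(t)\le C(t\delta)^{1/2}$. By Minkowski's inequality, $V=\int_0^{1/\delta}e(t)\,dt/t$ therefore satisfies $\|V\|_j\le Cj$ for all $j\ge1$.

Given the variables outside $B$, the width $H$ is fixed. By Lemma~\ref{lem:AC} and $\omega_{\Gamma_B}(H)\lesssim\omega(H)$,
\[
\E_B\,\varkappa\Big(\frac{\|S\|^2-x}H\Big)\lesssim\omega(H)+H\int_0^{1/H}\omega(1/t)e(t)\,dt\le\omega(H)(1+V).
\]
Now use $\omega(H)\le\omega(\delta)+K\omega(|\Delta_b|)$ and H\"older's inequality. By \eqref{eq:omega} and $\omega\le1$, the norm $\|\omega(|\Delta_b|)\|_s$ is at most $C_k$ times the stated minimum.
\end{proof}

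\section{Appendix: Proof of results in Section~\ref{sec:main}}
We repeatedly use the elementary inequality
\begin{equation}\label{eq:perturb}
\dK(Y+\Delta,Y)\le\sup_x\Prob(|Y-x|\le|\Delta|).
\end{equation}

\noindent\textbf{Proof of Theorem~\ref{thm:one}.}
Constants depend on $r$ and $p$. Scale so that $\Lambda_1=1$. Since $\omega(1)\ge1/2$, we may assume $\delta_{n,p}\le1$. Let $\delta$ be the first term of $\delta_{n,p}$. Esseen's smoothing inequality \cite[Theorem 5.1]{Pe} implies that, for real random variables $V,W$,
\[
\dK(V,W)\lesssim\int_0^{1/\delta}|\E e^{\ii tV}-\E e^{\ii tW}|\,\frac{dt}t+\sup_x\Prob(|W-x|\le\delta).
\]
Apply Lemma~\ref{lem:comp}(i) to the vectors $\sqrt t\xi_i$ with $q=2$, and use Lemma~\ref{lem:AC}. Since $\omega(1/t)\le\omega(\delta)/(t\delta)$ and $p>2$,
\[
\dK(\|L_n\|^2,\|Z_n\|^2)\lesssim\int_0^{1/\delta}(t\delta)^{p/2}\omega(1/t)\,\frac{dt}t+\omega(\delta)\lesssim\omega(\delta).
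\]

We have $\|T_n\|^2=\|L_n\|^2+2\la L_n,R_n\ra+\|R_n\|^2$. By \eqref{eq:perturb} and a union bound, it remains to apply Lemma~\ref{lem:RC} to $4\la L_n,R_n\ra$ and to $2\|R_n\|^2$. Both have degree at most $2r$.

For the first, take $1/s=1/2+1/p$. Rosenthal's inequality gives $\|L_n\|_p^2\lesssim\tr\Gamma_n+\delta\le2\tr\Gamma_n$. Hence $\|\la L_n,R_n\ra\|_s\lesssim\delta_{n,p}$.

For the second, let $\rho=\|R_n\|_2\le\delta_{n,p}$; we may assume $\rho>0$. Then $u=\omega(\rho^2)$ satisfies $\rho^2/2\le u\le\sqrt{2\rho}\,\omega(\rho)$. Taking $s'=2+\log(1/u)$ gives $s'u^{1/s}\le e\,s'u\lesssim\omega(\rho)$. \qed

\medskip
For Theorem~\ref{thm:two} we need two auxiliary lemmas, proved in Appendix~\ref{app:aux}. Fix an even $\vartheta\in C_c^\infty(-2,2)$ that equals one on $[-1,1]$. Let $k_T$ be the function with Fourier transform $\vartheta(t/T)$. Write $F_Y$ for the distribution function of $Y$, and put $T_0=\eps^{-0.1}$.

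\begin{lemma}[High frequencies]\label{lem:sign}
Let $(e_i)_{i\in I}$ be finitely many independent uniform signs and let $v_i\in\h$. Let $Y=\|\sum_ie_iv_i\|^2+l+\Delta$, where $l$ is affine and $\Delta$ has degree at most three in the signs. Suppose that $0<\eps\le1$ and
\[
\sum_i\|v_i\|^4\le C_0\eps^2,\quad\Lambda_{100}\Big(\sum_iv_i\otimes v_i\Big)\ge\frac1{C_0},\quad\|\Delta\|_2\le\eps^{0.99},\quad\|Y-\E Y\|_2\le\eps^{-0.01}.
\]
Then, with $C$ depending only on $C_0$,
\[
\sup_x\Prob(|Y-x|\le\eps^2)+\|F_Y-F_Y*k_{T_0}\|_\infty\le C\eps^2 .
\]
\end{lemma}

\begin{lemma}[Cancellation of the first-order term]\label{lem:odd}
Let $\alpha>0$ and $\eps^2=n\alpha^4\le1$. Let $\zeta_i=\zeta_i(X_i)$ be centered, with $\|\zeta_i\|\le2$ and $\|\zeta_i\|_4\le C_0\alpha$. Suppose that $S=\sum_i\zeta_i$ has covariance $\Sigma$ with $1/C_0\le\Lambda_{100}\le\Lambda_1\le1$. For $i<j$, let $g_{ij}=g_{ij}(X_i,X_j)\in\h$ be centered in each argument, with $\|g_{ij}\|_4\le C_0\alpha/n$. Then, for $|t|\le2T_0$ and with $C$ depending only on $C_0$,
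\[
\Big|t\,\E\Big\la S,\sum_{i<j}g_{ij}\Big\ra e^{\ii t\|S\|^2}\Big|\le C\eps^2|t|(1+|t|)^{-45}.
\]
\end{lemma}

\noindent\textbf{Proof of Theorem~\ref{thm:two}.}
Constants depend on $r$ and $\kappa$. Scale so that $\Lambda_1=1$; then $m_n\ge1$. Put $\eps^2=m_n/n$ and $\alpha=m_n^{1/4}n^{-1/2}$, so that $n\alpha^4=\eps^2$ and $\alpha\le\eps$. We may assume that $\eps$ is smaller than any given constant.

\textbf{Step 1: reduction to a cubic statistic.} Define $\zeta_i$ and $\mu$ as in \eqref{eq:trunc}, where now $\beta\lesssim\eps^2$. Put $S=\sum_i\zeta_i$, $\Sigma=\Cov(S)$ and
\[
g_{ij}=(I-\E_{\{i\}})(I-\E_{\{j\}})\big[f_{\{i,j\}}1\{\|f_{\{i,j\}}\|\le\alpha n^{-1/2}\}\big],\qquad R'=\sum_{i<j}g_{ij}.
\]
By \eqref{eq:hoeff}, $\|g_{ij}\|_4\lesssim\alpha/n$ and $\E\|f_{\{i,j\}}-g_{ij}\|^2\lesssim\alpha^2n^{-3}$. Using orthogonality, and \eqref{eq:hoeff} for $|A|\ge3$, we get $\|R_n-R'\|_2\lesssim\alpha n^{-1/2}$. Let
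\[
\Delta=2\la S,R'\ra,\qquad Y=\|S\|^2+\Delta,\qquad\Delta^\circ=2\la S,\mu\ra+2\la S,R_n-R'\ra+\|\mu+R_n\|^2 .
\]
Then $\|T_n\|^2=Y+\Delta^\circ$ outside an event of probability $O(\eps^2)$. Also, $\Delta^\circ$ has degree at most $2r$, and $\E|\Delta^\circ|\lesssim\|\mu\|+\alpha^2\lesssim\eps^2$.

We next show that, for every $j\ge4$,
\begin{equation}\label{eq:mom}
\|\Delta\|_j\le C_j\eps,\qquad\|Y-\E Y\|_j\le C_j .
\end{equation}
Let $k_{li}(X_l,X_i)$, indexed by unordered pairs, be centered in each argument. Suppose that $\|k_{li}\|^2$, $\sum_l\E_{\{l\}}\|k_{li}\|^2$ and $\sum_{l<i}\E\|k_{li}\|^2$ are all bounded by $A^2$. Then $\|\sum_{l<i}k_{li}\|_j\le C_jA$.

To see this, apply Rosenthal's inequality to $d_i=\sum_{l<i}k_{li}$. The square root of the sum of conditional variances is the norm of a sum over $l$ of independent centered vectors in $\bigoplus_iL^2(X_i;\h)$. These vectors have norms at most $A$ and total variance at most $A^2$, so their sum has $L^j$ norm at most $C_jA$. Conditioning on $X_i$ likewise gives $\E\|d_i\|^j\le C_jA^{j-2}\sum_{l<i}\E\|k_{li}\|^2$.

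Applied to $g_{li}$ and to $\la\zeta_l,\zeta_i\ra$, the bound gives $\|R'\|_j\le C_j\alpha$ and $\|\sum_{l<i}\la\zeta_l,\zeta_i\ra\|_j\le C_j$. Rosenthal's inequality also gives $\|S\|_j\le C_jm_n^{1/4}$ and $\|\sum_i(\|\zeta_i\|^2-\E\|\zeta_i\|^2)\|_j\le C_j$. These imply \eqref{eq:mom}.

\textbf{Step 2: conditioning.} Take a partition into $K=2r+1$ blocks, balanced for the $\Cov\zeta_i$, and fix a block $B$. Represent $X_i=X_i^{e_i}$, where $X_i^{+},X_i^{-}$ are independent copies of $X_i$ and the $e_i$ are independent signs. Put
\[
v_i=\tfrac12\{\zeta_i(X_i^+)-\zeta_i(X_i^-)\},\qquad I=\{i\in B:\|v_i\|^4\le\eps^3\}.
\]
Let $\mathcal G$ be generated by all $X_i^\pm$ and the signs outside $I$. Given $\mathcal G$, the variable $Y$ has the form required in Lemma~\ref{lem:sign}. Its four hypotheses hold conditionally, outside an event of probability $O(\eps^2)$:
\begin{itemize}
\item The sum $\sum_I\|v_i\|^4$ has mean $O(\eps^2)$ and fourth central moment $O(\eps^{10})$.
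\item The operator $\sum_Iv_i\otimes v_i$ has Hilbert--Schmidt variance $O(\eps^2)$. Its mean is within $O(\eps^{1/2})$ of $\Gamma_n/(2K)$, because the discarded trace is at most $\eps^{-3/2}\sum_i\E\|v_i\|^4$. So Chebyshev's inequality gives $\Lambda_{100}\ge\kappa/(4K)$.
\item The last two hypotheses follow from \eqref{eq:mom} and Markov's inequality, with $j=200$.
\end{itemize}
Averaging the conclusion of the lemma gives $\|F_Y-F_Y*k_{T_0}\|_\infty\lesssim\eps^2$. It also gives $\Prob(|Y-x|\le H)\lesssim\eps^2+\E H$ for every $H\ge0$ that depends only on the variables outside $B$. Decompose $\Delta^\circ$ by Lemma~\ref{lem:block}, and use the last bound for each block with $H=K|\Delta_b^\circ|$. By \eqref{eq:perturb}, $\dK(\|T_n\|^2,Y)\lesssim\eps^2$.

\textbf{Step 3: low frequencies.} Take $q=100$ and put $\phi(t)=\E e^{\ii t\|Z_n\|^2}=\prod_j(1-2\ii t\lambda_j)^{-1/2}$. By \eqref{eq:gauss}, $|\phi(t)|\lesssim(1+|t|)^{-50}$. Hence $\|F_{\|Z_n\|^2}-F_{\|Z_n\|^2}*k_{T_0}\|_\infty\lesssim\eps^2$. For $|t|\le2T_0$, \eqref{eq:mom} gives
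\[
\E e^{\ii tY}=\E\big(1+\ii t\Delta-\tfrac12t^2\Delta^2\big)e^{\ii t\|S\|^2}+O(|t|^3\eps^3).
\]
By Lemma~\ref{lem:comp}(i), $\E e^{\ii t\|S\|^2}$ is within $Ct^2\eps^2(1+|t|)^{-50}$ of its Gaussian counterpart with covariance $\Sigma$. Passing from $\Sigma$ to $\Gamma_n\succeq\Sigma$ changes the logarithm of that counterpart by at most $|t|\tr(\Gamma_n-\Sigma)\lesssim|t|\eps^2$.

The term with $\Delta$ is bounded by Lemma~\ref{lem:odd}. For the term with $\Delta^2$, which has degree at most six, use Lemma~\ref{lem:block} with seven balanced blocks and then Lemma~\ref{lem:decay}. This gives $Ct^2\eps^2(1+|t|)^{-50}$. Altogether,
\[
\|(F_Y-F_{\|Z_n\|^2})*k_{T_0}\|_\infty\lesssim\int_0^{2T_0}|\E e^{\ii tY}-\phi(t)|\,\frac{dt}t\lesssim\eps^2+T_0^3\eps^3\lesssim\eps^2 .
\]
Together with Step 2, this completes the proof. \qed

\medskip
\noindent\textbf{Proof of Proposition~\ref{prop:lower}.}
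Take centered $X_i$ and $\tilde h=x_1+\dots+x_r$. Then $T_n=n^{-1/2}\sum_iX_i$ and $m_{n,p}\le r^p\E\|X_1\|^p$. The first example uses a rare jump, in the spirit of Senatov's lower bounds \cite{Se}. The second is a Gaussian scale mixture, as used for isotropic covariance in \cite{FK,NSSU}.

(i) Let $\tau=c_r\delta$, and let $X_1$ have independent coordinates. The first $k$ are $N(0,a_j)$. The last equals $\pm\sqrt{n\tau}$ with probability $1/(2n)$ each, and is zero otherwise. Then $m_{n,p}\le m$ if $c_r$ is small.

Put $Y=\sum_{j\le k}a_jg_j^2$, with i.i.d.\ standard normal $g_j$, and $x=\tau/64$. The last coordinate of $T_n$ vanishes with probability at least $(1-1/n)^n\ge1/4$. The square of the last coordinate of $Z_n$ is at most $x$ with probability less than $1/8$. Hence
\[
\Prob(\|T_n\|^2\le x)-\Prob(\|Z_n\|^2\le x)\ge\tfrac18\Prob(Y\le x)\ge\tfrac18\prod_{j\le k}\Prob(a_jg_j^2\le x/k),
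\]
which gives the bound. The assertion for $k=2$ follows from $a_j\le\Lambda_j$.

(ii) Scale so that $\|\Gamma\|_\hs=1$. Put $\tau=\tr\Gamma\ge1$ and $\eta^2=c\min(1,m/n)$, with $c=c(r)$ small. Let $X_i=\sqrt{V_i}\,G_i$, where $G_i\sim N(0,\Gamma)$ and the $V_i$ are independent gamma variables with mean one and variance $n\eta^2/\tau^2$. Then $m_n\le3r^4(\tau^2+n\eta^2)\le m$.

The variable $\|T_n\|^2$ has the law of $\bar VY$, where $Y=\|Z_n\|^2$ is independent of the average $\bar V$. We have $\mathrm{Var}\,\bar V=\eta^2/\tau^2$, $\|\bar V-1\|_4\lesssim\eta/\tau$ and $\|Y-\tau\|_4\lesssim1$.

Let $u(y)=\exp\{-(y-\tau)^2/(2b^2)\}$. Since $u''(y)\le-b^{-2}+Cb^{-4}(y-\tau)^2$, a large absolute constant $b$ gives $\E Y^2u''(Y)\le-\tau^2/(2b^2)$. As $u$ has total variation two, Taylor expansion in $\bar V$ yields
\[
2\dK(\bar VY,Y)\ge\E u(Y)-\E u(\bar VY)\ge\eta^2/(4b^2)-C\eta^3\gtrsim\eta^2 .
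\]
This proves (ii). \qed

\medskip
\noindent\textbf{Proof of Proposition~\ref{prop:boot}.}
We first compare two Gaussian laws. Let $Z'\sim N(0,\Gamma')$ and $e=\|\Gamma'-\Gamma_n\|_\hs+|\tr(\Gamma'-\Gamma_n)|$. Couple the squared norms as $\sum_j\lambda_jg_j^2$ and $\sum_j\lambda_j'g_j^2$. By the Hoffman--Wielandt inequality, their difference has $L^2$ norm at most $2e$. Write $(g_j)$ as a normalized sum of $N$ independent copies; the difference then has degree two. Lemma~\ref{lem:RC} with $p=4$ and $N\to\infty$ gives $\dK(\|Z'\|,\|Z_n\|)\lesssim\omega(e)$.

Now scale so that $\bar m_n=1$. Given the data, $T_n^\star=\sum_i\xi_i^\star+R_n^\star$ is a statistic of the general form in Theorem~\ref{thm:one}, in the independent resampling variables. Let $\Gamma'$ be the conditional covariance of its linear part, and let $\delta^\star$ be its conditional $\delta_{n,4}$.

Lemma B.3 of \cite{CD} states that $\E\tr\Gamma'\lesssim1$, $\E\|R_n^\star\|^2\lesssim1/n$ and $\E e\lesssim n^{-1/2}$. Jensen's inequality gives $\sum_i\E\|\xi_i^\star\|^4\lesssim1/n$. Hence $\E(\delta^\star+e)\lesssim n^{-1/2}$. By Theorem~\ref{thm:one} and the Gaussian comparison,
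\[
\dK^\star(\|T_n^\star\|,\|Z_n\|)\lesssim\omega_{\Gamma'}(\delta^\star+e)+\omega(e)\lesssim\omega(\delta^\star+e).
\]
This is trivially true also when $\Gamma'=0$. Take expectations and use \eqref{eq:omega}. \qed

\section{Appendix: Proofs of auxiliary lemmas}\label{app:aux}
\noindent\textbf{Proof of Lemma~\ref{lem:sign}.}
We may assume that $\eps$ is small. For $J\subset I$, put $\Sigma_J=\sum_Jv_i\otimes v_i$ and $Q_J=\|\sum_Je_iv_i\|^2$. Say that $J$ has \emph{size $\sigma$} if
\[
\sum_J\|v_i\|^4\lesssim\sigma\eps^2\qquad\text{and}\qquad\Lambda_{100}(\Sigma_J)\gtrsim\sigma .
\]
We pass to nested subsets only a bounded number of times, so the implied constants depend only on $C_0$. For a multilinear polynomial $P$, let $P^{J,k}$ be the sum of its monomials with at least $k$ indices in $J$.

\textbf{Step 1: selection and expansion.} Let $J$ have size $\sigma$, and let $\rho\le1$ satisfy $\rho\sigma\ge C\eps^2$ with $C$ large. Form $J'$ by keeping each index of $J$ independently with probability $\rho$. Both $\sum_{J'}\|v_i\|^4$ and $\|\Sigma_{J'}-\rho\Sigma_J\|_\hs^2$ have mean $O(\rho\sigma\eps^2)$. For cubic $P$, the mean of $\|P^{J',k}\|_2^2$ is at most $3\rho^k\|P^{J,k}\|_2^2$. By Markov's inequality, some $J'$ has size $\rho\sigma$ and satisfies
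\begin{equation}\label{eq:select}
\|P^{J',k}\|_2\lesssim\rho^{k/2}\|P^{J,k}\|_2,\qquad k=1,2,3,
\end{equation}
for two prescribed cubic polynomials $P$.

By Lemma~\ref{lem:block}(i), a set of size $\sigma\ge C\eps^2$ splits into $900$ sets $J_b$ of size $\sigma$. For any real function $\Theta$ of the signs and any real cubic $P$ with $\|P\|_2\lesssim1$,
\begin{equation}\label{eq:taylor}
|\E e^{\ii(\Theta+P)}|\lesssim\max_b\|\E_{J_b}e^{\ii\Theta}\|_\infty+\|P\|_2^{300}.
\end{equation}
Indeed, the Taylor polynomial of $e^{\ii P}$ of order $299$ has degree less than $900$. Apply Lemma~\ref{lem:block}(ii) to it. Bonami's inequality bounds its $L^1$ norm and the remainder.

\textbf{Step 2: a pointwise bound.} Let $J$ have size $\sigma$. Call a polynomial $G$ in the signs of $J$ \emph{admissible} if $G=Q_J+\text{affine}+P$, with $P$ cubic and $\|P\|_2\le\sigma\eps^{1/2}$. For such $G$,
\begin{equation}\label{eq:point}
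|\E e^{\ii tG}|\lesssim R_\sigma(t)^{50},\qquad R_\sigma(t)=(|t|\sigma)^{-1}+|t|\eps^2+\eps^{1/4}.
\end{equation}
To prove this, assume that $t>0$ and that $M=1/R_\sigma(t)$ is large. Use \eqref{eq:select} with $\rho=M/(t\sigma)\le1$. We obtain $J'$ of size $M/t\ge M^2\eps^2$ with $\|tP^{J',2}\|_2\lesssim M\eps^{1/2}\le1/M$.

In the signs of $J'$, the polynomial $G-P^{J',2}$ is $Q_{J'}$ plus an affine function. Split $J'$ and apply \eqref{eq:taylor} with $\Theta=t(G-P^{J',2})$. On each piece, $t^2\sum\|v_i\|^4\lesssim tM\eps^2\le1$ and $t\Lambda_{100}\gtrsim M$. So Lemma~\ref{lem:decay} with $q=100$ gives \eqref{eq:point}.

Put $T_1=\eps^{-1.91}$, $T_2=\eps^{-2}$ and $\varphi(t)=\E e^{\ii tY}$. With $J=I$ and $\sigma=1$, \eqref{eq:point} gives $|\varphi(t)|\lesssim|t|^{-50}+\eps^{4.5}$ for $|t|\le2T_1$. Hence
\begin{equation}\label{eq:moderate}
\int_{|t|\le2T_1}|\varphi|\lesssim1,\qquad\int_{T_0\le|t|\le2T_1}|\varphi|\lesssim\eps^2,\qquad\sup_x\Prob(|Y-x|\le h)\lesssim h\quad(h\ge1/T_1).
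\end{equation}
The last bound follows from the first by using $\varkappa$.

\textbf{Step 3: a multiplicative inequality.} For quadratic $G$, put $\eta(G,J,t)=\sup_l|\E_Je^{\ii(tG+l)}|$, the supremum being over real affine $l$. This does not depend on the signs outside $J$. If $J$ has size $\sigma\ge\eps^{1.8}$ and $G$ is quadratic and admissible on $J$, then
\begin{equation}\label{eq:mult}
\eta(G,J,t)\,\eta(G,J,t')\lesssim R_\sigma(t-t')^{50}.
\end{equation}
As in \cite{BG97}, write one expectation times the conjugate of the other using independent sign vectors $e,e'$. Condition on $J'=\{i\in J:e_i=e_i'\}$ and on all signs outside $J'$. In the remaining signs, the phase is $(t-t')G$ plus an affine function.

The set $J'$ is a uniformly random subset of $J$. By Rosenthal's inequality, $\|\Sigma_{J'}-\Sigma_J/2\|_\hs$ has $L^j$ norm at most $C_j\sqrt\sigma\,\eps\le C_j\sigma\eps^{0.1}$. Thus $J'$ has size $\sigma$ except with probability $O(\eps^{13})$. Restriction to $J'$ does not increase the norm of the quadratic part of $P$. So \eqref{eq:point} proves \eqref{eq:mult}.

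\textbf{Step 4: the peaks.} Let $\gamma$ be smooth and supported in $T_1\le|t|\le2T_2$, with $|\gamma^{(j)}(t)|\lesssim|t|^{-1-j}$ for $j=0,1,2$. We claim that
\begin{equation}\label{eq:high}
\sup_x\Big|\int\gamma(t)\varphi(t)e^{-\ii tx}dt\Big|\lesssim\eps^2 .
\end{equation}
Apply \eqref{eq:select} twice, to $\Delta$ and $Y$. We obtain $B$ of size $\eps^{0.68}$ and $J\subset B$ of size $\eps^{1.8}$ such that
\[
\|\Delta^{B,2}\|_2\lesssim\eps^{1.67},\quad\|\Delta^{B,3}\|_2\lesssim\eps^{2.01},\quad\|\Delta^{J,2}\|_2\lesssim\eps^{2.79},\quad\|Y^{J,1}\|_2\lesssim\eps^{0.89}.
\]
The large set $B$ will locate the peaks of the characteristic function, and the small set $J$ will bound their contributions.

Condition on the signs outside $B$. Then $G=Y-\Delta^{B,3}$ is quadratic. By Bonami's and Markov's inequalities, the conditional $L^2$ norm of $\Delta^{B,2}-\Delta^{B,3}$ is at most $\eps^{1.18}$, except with probability $O(\eps^3)$. The exceptional event contributes $O(\eps^3\log(1/\eps))$ to \eqref{eq:high}. Outside it, $G$ is admissible on $B$ and on each of its $900$ pieces $B_b$. The polynomial $\Delta^{B,3}$ involves no outside sign, so \eqref{eq:taylor} gives
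\[
|\E_Be^{\ii tY}|\lesssim\max_b\eta(G,B_b,t)+\eps^3,\qquad|t|\le2T_2 .
\]

Put $h=\eps^{0.77}$ and $t_k=k/h$. Take a smooth partition of unity $\sum_k\theta(ht-k)=1$, with $\theta\ge0$ supported in $[-1,1]$. Call $k$ \emph{resonant} if the window $|t-t_k|\le1/h$ meets the support of $\gamma$ and contains a point where $\max_b\eta(G,B_b,t)\ge\eps^{2.1}$. The other windows contribute $O(\eps^{2.1}\log(1/\eps))$ in total.

If $1/h\le|t-t'|\le2T_1$, then \eqref{eq:mult} gives $\eta(G,B_b,t)\eta(G,B_b,t')\le C\eps^{4.5}<\eps^{4.2}$. So an interval of length $T_1$ contains only $O(1)$ resonant points $t_k$. These points therefore split into $O(1)$ families, each $T_1$-separated. They also satisfy $T_1/2\le|t_k|\le3T_2$.

Let $\eta_k=\eta(Q_J,J,t_k)$. Summing over resonant $k$, we have
\begin{equation}\label{eq:sums}
\sum_k\frac1{|t_k|}\lesssim\eps^{1.91}\log(1/\eps),\qquad\sum_k\frac{\eta_k}{|t_k|}\lesssim\eps^2 .
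\end{equation}
The first bound follows from the separation. For the second, note that $R_\sigma(t)\lesssim|t|\eps^2$ when $\sigma=\eps^{1.8}$ and $|t|\ge T_1/2$. Put $u_k=\eps^2t_k$. Within a family, \eqref{eq:point} and \eqref{eq:mult} give $\eta_k\lesssim|u_k|^{50}$ and $\eta_k\eta_l\lesssim|u_k-u_l|^{50}$ for $k\ne l$. Thus at most $C2^{j/25}$ indices have $\eta_k\ge2^{-j}$, and each has $1/|u_k|\lesssim2^{j/50}$. Hence $\sum_k\eta_k/|u_k|\lesssim\sum_{j\ge0}2^{-j+3j/50}\lesssim1$.

The conditional contribution of a resonant window equals
\[
\frac1{ht_k}\E_B\Big[e^{\ii t_k(Y-x)}\chi_k\Big(\frac{Y-x}h\Big)\Big],\qquad\chi_k(z)=\int t_k\gamma(t_k+u/h)\theta(u)e^{\ii uz}du .
\]
Two integrations by parts give $|\chi_k(z)|+|\chi_k'(z)|\lesssim(1+z^2)^{-1}$.

Let $\Omega=\{|Y^{J,1}|>\eps^{0.88}\}\cup\{|\Delta^{J,2}|>\eps^{2.11}\}$. Bonami's inequality gives $\Prob(\Omega)\lesssim\eps^3$. Put $Y_0=Y-Y^{J,1}$ and $w=\{1+(Y_0-x)^2/h^2\}^{-1}$; these do not depend on the signs in $J$. Outside $\Omega$, replace $Y$ by $Y_0$ in $\chi_k$ and by $Y-\Delta^{J,2}$ in the exponential. This changes the integrand by $O(\eps^{0.11}w)$.

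Since $|\E_Je^{\ii t_k(Y-\Delta^{J,2})}|\le\eta_k$, the window contributes at most
\[
\frac C{h|t_k|}\big\{(\eta_k+\eps^{0.11})\,\E_Bw+\E_B1_\Omega\big\}.
\]
By \eqref{eq:sums}, the sum over resonant $k$ is at most $C\eps^2h^{-1}\E_Bw+C\E_B1_\Omega$. Now average over the outside signs. Since $|Y-Y_0|\le h$ outside $\Omega$, \eqref{eq:moderate} gives $\E w\lesssim h$. This proves \eqref{eq:high}.

\textbf{Step 5: conclusion.} We have
\[
\Prob(|Y-x|\le\eps^2)\le\int\eps^2\hat\varkappa(\eps^2t)\varphi(t)e^{-\ii tx}dt .
\]
Split the integrand with $\vartheta(t/T_1)$ and $1-\vartheta(t/T_1)$. By \eqref{eq:moderate} and \eqref{eq:high}, both parts are $O(\eps^2)$. This is the first assertion. Since $k_1$ is a Schwartz function with integral one, it implies $\|F_Y-F_Y*k_{T_2}\|_\infty\lesssim\eps^2$.

By Fourier inversion, \eqref{eq:high} with $\gamma(t)=\{\vartheta(t/T_2)-\vartheta(t/T_1)\}/t$ gives $\|F_Y*(k_{T_2}-k_{T_1})\|_\infty\lesssim\eps^2$. Finally, \eqref{eq:moderate} gives $\|F_Y*(k_{T_1}-k_{T_0})\|_\infty\lesssim\eps^2$. \qed

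\medskip
\noindent\textbf{Proof of Lemma~\ref{lem:odd}.}
Put $F^t(x)=e^{\ii t\|x\|^2}$ and $\mathcal E=|t|(1+|t|)^{-45}$. We must show that $|\sum_{i<j}\E\,\partial_{g_{ij}}F^t(S)|\lesssim\eps^2\mathcal E$. Let $W_s=\bar sS+\sqrt sG$, with $G\sim N(0,\Sigma)$ independent.

Repeat the proof of \eqref{eq:deriv} for $F^t$ with $P=I$, so that no integration by parts occurs. Since $|t|\eps\lesssim1$, each $V_b$ yields the factor $C(1+|t|)^{-50}$, by Lemma~\ref{lem:decay} or \eqref{eq:gauss} with $q=100$. Each term carries a power of $|t|$ between one and six. So \eqref{eq:deriv}, with its refinement, holds for $F^t$ and $1\le k\le6$, with $\mathcal E$ in place of $\Psi$ and with
\[
P=I,\qquad M(v)=\|v\|,\qquad N(v)=\|\Sigma^{1/2}v\|.
\]

Write $(f,x,y)=(g_{ij},\zeta_i,\zeta_j)$ and $S^{ij}=S-x-y$. Since $f$ is centered in each argument,
\[
\E\,\partial_fF^t(S)=\int_0^1\!\!\int_0^1\E\,\partial_f\partial_x\partial_yF^t(S^{ij}+\theta x+\theta'y)\,d\theta\,d\theta'.
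\]
Move the point of evaluation to $S^{ij}+x'+y'$, with independent copies $x',y'$. By the bound on fourth derivatives and H\"older's inequality, the total cost is $C\mathcal En^2(\alpha/n)\alpha^3=C\mathcal E\eps^2$.

What remains is $\E g(S)$, where $g(a)=\sum_{i<j}\E\,\partial_f\partial_x\partial_yF^t(a)$. The function $g$ is odd, so $\E g(G)=0$. We bound $\E g(S)-\E g(G)$ by \eqref{eq:interp}. This gives a sum over $i,j,k$ of sixth derivatives. The directions are an independent copy of $(f,x,y)$ and three vectors from $\{z,z'\}=\{\zeta_k,\zeta_k'\}$, and the shift is $\theta\bar sz$. Put $\bar z=\|z\|+\|z'\|\le4$ and
\[
c_{xy}=|\la x,y\ra|+N(x)N(y),\qquad c_{xz}=|\la x,z\ra|+|\la x,z'\ra|+N(x)\{N(z)+N(z')+\bar z^2\}.
\]
Define $c_{yz}$ likewise. Since $\|\Sigma\|_\hs\le1$ and $\sum_k\E\bar z^4\lesssim1$, the second moments of each $c$, summed over its two indices, are $O(1)$.

Consider the three groups $\{x\}$, $\{y\}$ and the triple of $z$-directions. Each has odd cardinality, and $f$ can be paired with at most one of them. So every partition either has a pair joining two groups, or has singletons in two groups. The expected sixth derivative, given the directions, is therefore at most
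\[
C\mathcal E\,\|f\|\big\{c_{xy}\bar z^3+c_{xz}\|y\|\bar z^2+c_{yz}\|x\|\bar z^2\big\}.
\]
By independence and Cauchy--Schwarz,
\[
\sum_{i,j,k}\E\|f\|c_{xy}\bar z^3\lesssim\Big(\sum_{i,j}\E\|f\|^2\Big)^{1/2}n\alpha^3\lesssim n\alpha^4,
\]
and
\[
\sum_{i,j,k}\E\,c_{xz}\|f\|\|y\|\bar z^2\lesssim\sqrt n\,\big\{n^3(\alpha/n)^2\alpha^2\alpha^4\big\}^{1/2}=n\alpha^4 .
\]
The third term is symmetric to the second. As $n\alpha^4=\eps^2$, the lemma follows. \qed

\end{document}
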